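\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OK}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The classification of non-Archimedean operator ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to equivalence all bounded operators, and hence all operator
ranges, on Banach spaces of countable type over a complete non-trivially
valued non-Archimedean field. The invariant is a transfinite sequence of
families of singular values, whose length gives the Borel class of the range.
For a dense valuation the invariant computes the Banach--Mazur distance
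exactly. We deduce a classification of phantom Banach spaces up to
Borel-definable isomorphism. For Fr\'echet spaces, equivalence of operator
ranges is a complete analytic equivalence relation, already for ranges of
class $\boldsymbol{\Pi}^0_3$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Two continuous linear operators $T:E\to F$ and $T':E'\to F'$ are
\emph{equivalent} if $T'u=vT$ for some isomorphisms $u:E\to E'$ and
$v:F\to F'$. For injective operators between Banach or Fr\'echet spaces, this
says that some isomorphism $F\to F'$ carries one range onto the other. For
Hilbert spaces, a theorem of K\"othe \cite{Kothe} classifies operator ranges
by their singular values, taken up to a bounded factor; see
\cite[Theorem 3.3]{FW}.

Ranges of operators between Banach spaces are far more varied. Saint Raymond
\cite{SR} attached to each of them a transfinite chain of approximations, and
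showed that their Borel complexity is unbounded. Solecki \cite{Solecki}
constructed such a chain for Polishable subgroups. Lupini determined the
possible Borel classes of operator ranges over the real numbers \cite{L-class},
and recently over non-Archimedean fields \cite{L-ranges}. These results
describe the values of one invariant of an operator range. Here we find a
complete set of invariants in the non-Archimedean case.

Let $K$ be a complete non-trivially valued non-Archimedean field, and fix
$\pi\in K$ with $0<|\pi|<1$. Let $T$ be a bounded operator between Banach
spaces of countable type over $K$. On the domain of $T$, taken modulo the
kernel, put $p_0(x)=\|Tx\|$. Let $p_{\alpha+1}$ be the largest seminorm below
the given norm that is lower semicontinuous for $p_\alpha$, and pass to the
limit at limit ordinals. We show that $p_\alpha$ and $p_{\alpha+1}$ can be
diagonalized simultaneously with arbitrarily small error. Their ratios form a
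countable family $s_\alpha(T)$ of positive numbers, the \emph{singular values
of order} $\alpha$. Countable families are compared by
\[
\delta(s,s')=\inf_{\sigma}\,\sup_i\,\max\{s_i/s'_{\sigma(i)},\,s'_{\sigma(i)}/s_i\}\in[1,\infty],
\]
where $\sigma$ ranges over the bijections between the index sets. We write
$s^+$ for the family obtained from $s$ by adding infinitely many terms equal
to $1$.

\begin{theorem}\label{T:main}
Let $T$ and $T'$ be bounded operators between Banach spaces of countable type
over $K$.
\begin{enumerate}
\item $T$ and $T'$ are equivalent if and only if their kernels have the same
dimension, the closures of their ranges have the same codimension, and
\[
\sup_{\alpha<\omega_1}\delta\big(s_\alpha(T),s_\alpha(T')\big)<\infty .
\]
\item If the valuation is dense and $T,T'$ are injective with dense range,
then this supremum is equal to the Banach--Mazur distance
\[
\inf\big\{\max(\|u\|,\|v\|)\cdot\max(\|u^{-1}\|,\|v^{-1}\|):T'u=vT\big\}.
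\]
\item Let $1\le\rho<\omega_1$, and for $\alpha<\rho$ let $t_\alpha$ be a
countable family in $\{|\pi|^n:n<\omega\}$ with infimum $0$. There is an
injective operator on $c_0$ with dense range such that $s_0=t_0$,
$s_\alpha=t_\alpha^+$ for $0<\alpha<\rho$, and all singular values of order at
least $\rho$ are $1$. Every injective operator with dense non-closed range is
equivalent to one of these.
\end{enumerate}
\end{theorem}

Thus the list of equivalence classes does not depend on the field. The models
in (3) have matrix entries in $\mathbb{Z}[\pi]$, so every bounded operator on
$c_0(\mathbb{C}_p)$, for instance, is equivalent to one defined over
$\mathbb{Q}_p$.

Our second theorem gives the descriptive consequences. It also shows that the
Fr\'echet case, which has almost the same list of Borel classes
\cite{L-ranges}, has the most complicated classification problem possible.

\begin{theorem}\label{T:complexity}
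Suppose that $K$ is Polish, and let $T:E\to F$ and $T':E'\to F'$ be bounded
operators between separable Banach spaces.
\begin{enumerate}
\item If $TE$ is not closed, its complexity class is
$\boldsymbol{\Pi}^0_{\rho+2}$, where $\rho$ is the least $\alpha$ with
$\inf s_\alpha(T)>0$.
\item There is a Borel-definable linear isomorphism $F/TE\to F'/T'E'$ if and
only if the closures of the ranges have the same codimension and
$\sup_\alpha\delta(s_\alpha(T)^+,s_\alpha(T')^+)<\infty$.
\item For $1\le\rho<\omega_1$, equivalence of injective operators on $c_0$
with dense range of class $\boldsymbol{\Pi}^0_{\rho+2}$ is Borel bireducible
with the universal $K_\sigma$ equivalence relation.
\item Every analytic equivalence relation is Borel reducible to equivalence of
dense $\boldsymbol{\Pi}^0_3$ Fr\'echet subspaces of $c_0$.
\end{enumerate}
\end{theorem}

The closest earlier work is in the theory of abelian groups. If
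$K=\mathbb{Q}_p$ and $T$ is an injective contraction, then
$\{x:\|Tx\|\le1\}/\{x:\|x\|\le 1\}$ is a countable reduced $p$-group, and our
singular values correspond to its Ulm invariants. Theorem~\ref{T:main} is
modelled on the theorems of Pr\"ufer, Ulm and Zippin; see \cite{Fuchs}. For
this field, the classification up to identity summands is in substance Ensey's
classification of countable $p$-groups modulo bounded groups \cite{Ensey}. A
link between Ulm subgroups and Solecki subgroups, for $\mathrm{Ext}$ groups,
appears in \cite{L-torsion}.

For a dense valuation, as on $\mathbb{C}_p$, the valuation ring is not
Noetherian, its nonzero finitely presented torsion modules have no composition
series, and the classical theory does not apply. The main new steps are the
splitting lemma (Lemma~\ref{L:split}) and the approximate normal form
(Theorem~\ref{T:normal}), which treat all valuations at once.
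Finite-dimensional singular value decompositions and their stability are
studied by Usher and Zhang \cite{UZ}, and Theorem~\ref{T:main}(2) is analogous
to the isometry theorem for persistence modules. The Hilbert space counterpart
of Theorem~\ref{T:complexity}(3) is due to Ando and Matsuzawa \cite{AM}. Over
the reals, isomorphism of Fr\'echet spaces is complete analytic because
isomorphism of Banach spaces is \cite{FLR,BCF}. That argument is not available
over $K$, where $c_0$ is the only infinite-dimensional separable Banach space.

Section~\ref{S:couples} introduces couples of norms and their derived norms.
Section~\ref{S:singular} constructs the singular values and proves that they
are invariants. Section~\ref{S:bushes} classifies the couples given by
triangular presentations, and Section~\ref{S:normal} approximates an arbitrary
couple by these. Section~\ref{S:realization} builds the models and proves
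Theorem~\ref{T:main}. Section~\ref{S:complexity} proves
Theorem~\ref{T:complexity}.

\section{Couples of norms}\label{S:couples}

In this section we fix notation and define the derived norms. Our references
for non-Archimedean functional analysis are \cite{vR,PS}.

\subsection{Non-Archimedean Banach spaces}

We write $\OK$ for the valuation ring of $K$. Norms are non-Archimedean, and
direct sums carry the maximum norm. A normed space has \emph{countable type}
if a countable set spans a dense subspace. For Polish $K$ this means that it is
separable. A Banach space of countable type is isomorphic to $K^n$ or to
$c_0$, and accordingly has dimension $n$ or $\infty$. For every $c>1$, each of
its closed subspaces is the range of a projection of norm at most $c$
\cite[Theorem 3.16]{vR}. All norms on a finite-dimensional space are
equivalent and complete.

If the valuation is discrete, we assume that the given norms take values in
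$|K|$. This can be arranged by an equivalent renorming, and it passes to
quotients and to the derived norms below.

\subsection{Operator ranges}

A \emph{couple} is a triple $X=(E,p,q)$, where $(E,q)$ is a Banach space of
countable type and $p$ is a continuous norm on it. It is \emph{contractive} if
$p\le q$, and \emph{trivial} if $p=q$. A morphism of couples is a linear map
$u$ that is bounded for both norms, and $\|u\|$ is the larger of its two
operator norms. We let $d(X,X')\in[1,\infty]$ be the infimum of
$\|u\|\|u^{-1}\|$ over all isomorphisms $u:X\to X'$. Both $d$ and $\delta$
satisfy the multiplicative triangle inequality. Two zero couples, or two empty
families, are at distance $1$.

An operator $T:E\to F$ gives the couple $X_T$ on $E/\ker T$, with
$p(x)=\|Tx\|$ and $q$ the quotient norm. The subspaces $\ker T$ and
$\overline{TE}$ are complemented, and the latter is the completion of $X_T$
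for $p$. Hence $T$ and $T'$ are equivalent if and only if $X_T\cong X_{T'}$,
the kernels have the same dimension, and the closures of the ranges have the
same codimension. The distance in Theorem~\ref{T:main}(2) is $d(X_T,X_{T'})$.

\subsection{Derived norms}

For a couple $X=(E,p,q)$ and $t>0$, consider the ultrametric form of Peetre's
$K$-functional,
\[
p^{[t]}(x)=\inf_{y\in E}\max\{q(y),\,t\,p(x-y)\},\qquad\text{and put}\qquad p'=\sup_{t>0}p^{[t]} .
\]
The norms $p^{[t]}$ are equivalent to $p$, increase with $t$, and satisfy
$p^{[t]}\le\min\{q,tp\}$. Each $x$ is the $p$-limit of a sequence $(y_n)$ with
$\limsup_n q(y_n)\le p'(x)$. It follows that $p'$ is the largest $p$-lower
semicontinuous seminorm below $q$. The \emph{derived norms} of $X$ are
\[
p_0=p,\qquad p_{\alpha+1}=(p_\alpha)',\qquad p_\lambda=\sup_{0<\alpha<\lambda}p_\alpha\quad(\lambda\text{ limit}).
\]
They increase and lie below $q$ from $\alpha=1$ on, and from $\alpha=0$ on if
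$X$ is contractive. Rescaling $p$ does not change $p_\alpha$ for $\alpha\ge1$.
By induction, a morphism $u$ has norm at most $\|u\|$ for every derived norm,
and derived norms commute with direct sums.

\begin{lemma}\label{L:Dini}
Let $(n_\xi)$ be an increasing chain of norms on a finite-dimensional space
$S$, with finite supremum $n$. For every $c>1$ there is $\xi$ such that
$n\le c\,n_\xi$.
\end{lemma}

\begin{proof}
We use induction on the dimension. Write $S=S_0\oplus Ke$. Choose $\xi$ such
that $n\le cn_\xi$ on $S_0$ and
$\dist_{n_\zeta}(e,S_0)<c\dist_{n_\xi}(e,S_0)$ for all $\zeta$. Given $x\in S$
and $\zeta\ge\xi$, there is $y\in S_0$ with $n_\zeta(x-y)\le cn_\xi(x)$. Then
$n_\xi(y)\le cn_\xi(x)$, so $n_\zeta(y)\le c^2n_\xi(x)$, and so
$n_\zeta(x)\le c^2n_\xi(x)$. Thus $n\le c^2n_\xi$, which suffices.
\end{proof}

\begin{lemma}\label{L:length}
Let $X=(E,p,q)$ be a couple.
\begin{enumerate}
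\item There is a least countable ordinal $\rho$, the \emph{length} of $X$,
such that $p_\rho$ is equivalent to $q$. One has $p_{\rho+1}=q$. For
$\alpha<\rho$, the norms $p_\alpha$ and $p_{\alpha+1}$ are not equivalent.
\item If $S\subseteq E$ is finite-dimensional, then the derived norms of the
quotient couple $X/S$ are the quotients of the norms $p_\alpha$, and $X/S$ has
length $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $p_\alpha$ and $p_{\alpha+1}$ are equivalent. Then the
$p_\alpha$-closure of the unit ball of $q$ is a $p_\alpha$-neighborhood of
zero. Since $q$ is complete, the successive approximation argument from the
open mapping theorem shows that $p_\alpha$ is equivalent to $q$.
Lemma~\ref{L:Dini}, applied to countably many finite-dimensional subspaces with
dense union, gives $p_\alpha=p_{\alpha+1}$ for some countable $\alpha$. So
$\rho$ exists. Finally $p_{\rho+1}=q$, because $q$ is $p_\rho$-continuous.

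(2) The formula for $p^{[t]}$ commutes with quotients. By Lemma~\ref{L:Dini}
applied to the spaces $S+Kx$, so do the suprema. The length is the least
$\alpha$ for which $p_\alpha$ is complete, and a norm is complete if and only
if its quotient by $S$ is.
\end{proof}

A couple is \emph{elementary} if $q$ is $p$-lower semicontinuous, that is, if
$p'=q$. Let $E_\alpha$ be the completion of $E$ for $p_\alpha$. The relations
$p_{\alpha+1}=\sup_tp_\alpha^{[t]}$ and $p_\alpha^{[t]}\le tp_\alpha$ extend by
continuity to $E_{\alpha+1}$. Therefore $p_\alpha$ is a norm on
$E_{\alpha+1}$, and
\[
X_\alpha=(E_{\alpha+1},p_\alpha,p_{\alpha+1})
\]
is an elementary couple. We call it the $\alpha$-th \emph{layer} of $X$.

\section{Singular values}\label{S:singular}

In this section we diagonalize elementary couples, and show that the diagonal
entries are essentially unique.

\subsection{Splitting}

The infimum defining $p^{[t]}$ is almost attained by a linear projection.

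\begin{lemma}\label{L:split}
Let $(E,p,q)$ be a couple, $t>0$ and $c>1$. There is a linear projection $Q$
on $E$ such that
\[
q(Qv)\le c\,p^{[t]}(v)\quad\text{and}\quad t\,p(v-Qv)\le c\,p^{[t]}(v)\qquad(v\in E).
\]
In particular $\|Q\|,\|1-Q\|\le c$, $q\le ctp$ on the range of $Q$, and
$tp\le cq$ on its kernel. Given $x$ with $q(x)<c\,p^{[t]}(x)$, one can arrange
that $Qx=x$.
\end{lemma}

\begin{proof}
Put $k=p^{[t]}$; distances in this proof refer to $k$. We construct a finite
or infinite independent sequence $(e_i)$, with a label $n_i\in\{q,tp\}$ for
each term. The \emph{cost} of $e_i$ is
\[
c_i=n_i(e_i)/\dist(e_i,\operatorname{span}\{e_j:j<i\})\ge1 .
\]
We require that $\prod_ic_i\le c$ and that the span be $k$-dense. If $x$ is
given, we start with $e_1=x$ and $n_1=q$.

It suffices to extend a finite sequence, with span $S$, so as to come within a
given distance of a given vector $v$, at a total cost arbitrarily close to
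$1$. Fix $\eta>1$ and numbers $\eta_m>1$ with $\prod_m\eta_m\le\eta$. Suppose
that $h=\dist(v,S)>0$. Modulo $S$ we can write $v=y+y'$ with
$q(y)\le\eta_1h$ and $tp(y')\le\eta_1h$. One of $y,y'$ has distance at least
$h$ from $S$. Append it, with the corresponding label, at cost at most
$\eta_1$. The other vector is congruent to $v$ modulo the new span. If its
distance from that span is at least $h/\eta$, append it too, at cost at most
$\eta_1\eta$, and stop: now $v$ lies in the span. Otherwise the distance of $v$
has dropped below $h/\eta$, and we repeat with $\eta_2$ in place of $\eta_1$,
and so on. After finitely many rounds $v$ is as close as required, and the
total cost is at most $\eta^3$.

If $v=\sum_{i\le m}\gamma_ie_i$, then $n_m(\gamma_me_m)\le c_mk(v)$, and hence
$k(v-\gamma_me_m)\le c_mk(v)$. By induction, $n_i(\gamma_ie_i)\le ck(v)$ for
every $i$. Let $Qv$ be the sum of the terms labelled $q$. The two inequalities
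hold on the span of the $e_i$. As $q$ is complete, $Q$ extends to a continuous
map $(E,k)\to(E,q)$. The inequalities and the identity $Q^2=Q$ persist by
continuity.
\end{proof}

\begin{lemma}\label{L:local}
Let $(E,p,q)$ be a couple, $c>1$, and $q(x)<c\,p'(x)$. There is a finite
biorthogonal system $(x_i,\phi_i)$ such that $x=\sum_ix_i$ and each projection
$v\mapsto\phi_i(v)x_i$ is a morphism of norm less than $c$.
\end{lemma}

\begin{proof}
Choose $1<c_0<c$ and $t$ with $q(x)<c_0p^{[t]}(x)$. Lemma~\ref{L:split} gives a
projection of norm at most $c_0$ onto a subspace $G\ni x$ on which $p/q$ takes
values in some interval $[a,b]$ with $a>0$. We say that $G$ has \emph{width} at
most $b/a$.

Let $\eta>1$. Applied to $G$ with $t=(ab)^{-1/2}$, Lemma~\ref{L:split} splits
$G$ into two subspaces of width at most $\eta(b/a)^{1/2}$, with projections of
norm at most $\eta$. After $m$ rounds, $G$ is a finite direct sum of subspaces
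of width at most $w=\eta^2(b/a)^{2^{-m}}$, with projections of norm at most
$\eta^m$. Let the $x_i$ be the nonzero components of $x$. The summand
containing $x_i$ projects onto $Kx_i$ with $q$-norm at most $\eta$, and hence
with $p$-norm at most $\eta w$. The composite projections $E\to Kx_i$ have norm
at most $c_0\eta^{m+3}(b/a)^{2^{-m}}$. This is less than $c$ if we choose $m$
large and then $\eta$ close to $1$.
\end{proof}

\subsection{Rigidity}

Let $s=(s_i)_{i\in I}$ be a bounded countable family of positive numbers in the
closure of $|K|$. The \emph{diagonal couple} $D(s)$ is $c_0(I)$ with
$p(x)=\max_is_i|x_i|$ and $q(x)=\max_i|x_i|$. The use of Hall's theorem in the
next lemma is familiar from the stability of barcodes; see \cite{Bj}.

\begin{lemma}\label{L:match}
Let $s,s'$ be countable families of positive numbers, and $C\ge1$. Suppose
that
\[
\#\{i:s_i\in[a,b]\}\le\#\{j:s'_j\in[a/C,bC]\}\qquad(0<a\le b),
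\]
and that the same holds with $s$ and $s'$ exchanged. Then $\delta(s,s')\le C$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Put $n_i=\lfloor\varepsilon^{-1}\log s_i\rfloor$,
$n'_j=\lfloor\varepsilon^{-1}\log s'_j\rfloor$ and
$k=\lceil\varepsilon^{-1}\log C\rceil$. Join $i$ to $j$ when $|n_i-n_j'|\le k$.
A finite set of indices $i$ has at least as many neighbors as elements. To see
this, cut it wherever consecutive values of $n_i$ differ by more than $2k$, and
apply the hypothesis to each piece.

By M.~Hall's theorem \cite{Hall}, the indices $i$ of finite degree can be
matched injectively to neighbors. An index $i$ of infinite degree is joined to
all members of some infinite set $\{j:n'_j=n\}$, and these have no neighbor of
finite degree. So the remaining indices can be matched one at a time. By
symmetry and the Cantor--Bernstein construction, there is a bijection along
edges. It moves logarithms by at most $\log C+2\varepsilon$.
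\end{proof}

\begin{proposition}\label{P:rigid}
One has $\delta(s,s')\le d(D(s),D(s'))\le\delta(s,s')^2$.
\end{proposition}

\begin{proof}
For the second inequality, permute the coordinates. For the first, let $u$ be
an isomorphism and let $C>C_0=\|u\|\|u^{-1}\|$. Let $P$ be the coordinate
projection onto $\{i:s_i\in[a,b]\}$. Let $P_-,P_0,P_+$ be the coordinate
projections onto the sets of $j$ with $s'_j$ below, inside and above
$[a/C,bC]$. For $x=Px$,
\begin{align*}
q(Pu^{-1}P_+ux)&\le\|u^{-1}\|\,p(ux)/(bC)\le(C_0/C)\,q(x),\\
q(Pu^{-1}P_-ux)&\le\|u^{-1}\|\,p(P_-ux)/a\le(C_0/C)\,q(x).
\end{align*}
Since $x=Pu^{-1}ux$, the map $P_0u$ is injective on the range of $P$. The same
argument applies to $u^{-1}$, so Lemma~\ref{L:match} gives $\delta(s,s')\le C$.
\end{proof}

\subsection{Diagonalization}

\begin{theorem}\label{T:diag}
For every elementary couple $X$ there is a family $s$ with $d(X,D(s))=1$. Any
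two such families are at $\delta$-distance $1$.
\end{theorem}

\begin{proof}
Fix $c>1$, numbers $c_n>1$ with $\prod_nc_n\le c$, and a dense sequence $(v_n)$
in $E$. Put $G_0=E$. Suppose that we have a projection onto a closed subspace
$G_n$. This subspace is again an elementary couple. Apply Lemma~\ref{L:local}
in $G_n$, with constant $c_n$, to the projection of $v_n$ if it is nonzero. Let
$G_{n+1}\subseteq G_n$ be the common kernel of the resulting functionals, and
project onto it along the resulting vectors.

We obtain a biorthogonal system $(x_i,\phi_i)$ in $E$ with dense span, whose
rank one projections have norm at most $c$. For $n\in\{p,q\}$ and every finite
sum $v=\sum\gamma_ix_i$, it follows that
$n(v)\le\max_i n(\gamma_ix_i)\le c\,n(v)$. Rescale so that
$1/c\le q(x_i)\le1$. Then $d(X,D(s))\le c^2$ for $s_i=p(x_i)/q(x_i)$.

Choose in this way families $s^{(m)}$ with $\log d(X,D(s^{(m)}))\le2^{-m}$. By
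Proposition~\ref{P:rigid} we can index them by a single set so that their
logarithms converge uniformly. The same proposition shows that the limit family
is as required, and gives uniqueness.
\end{proof}

\begin{definition}
For a couple $X$, the family $s_\alpha(X)$ of \emph{singular values of order}
$\alpha$ is the family that Theorem~\ref{T:diag} assigns to the layer
$X_\alpha$. For an operator $T$ we put $s_\alpha(T)=s_\alpha(X_T)$.
\end{definition}

We identify families at $\delta$-distance $1$. By Lemma~\ref{L:length}, the
length of $X$ is the least $\alpha$ with $\inf s_\alpha(X)>0$. If $Z$ is trivial
and infinite-dimensional, then $s_\alpha(X\oplus Z)=s_\alpha(X)^+$. Since
$d(X_\alpha,X'_\alpha)\le d(X,X')$, Proposition~\ref{P:rigid} yields
\begin{equation}\label{E:lower}
\sup_\alpha\delta\big(s_\alpha(X),s_\alpha(X')\big)\le d(X,X').
\end{equation}

\section{Bushes and their couples}\label{S:bushes}

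We now prove a converse to \eqref{E:lower} for couples that are given by
generators and triangular relations.

\subsection{Presentations}

A \emph{weighted set} is a countable set $I$ in which each index $i$ has a
\emph{level} $\ell(i)<\omega_1$ and a \emph{weight}
$\mu_i\in\OK\setminus\{0\}$. We put $s^I_\alpha=(|\mu_i|)_{\ell(i)=\alpha}$.

\begin{definition}
A \emph{presentation} of $I$ in a vector space $V$ consists of an algebraic
basis $(a_i)_{i\in I}$ of $V$ and vectors
\[
z_i\in M_{\ell(i)+1},\qquad\text{where}\quad M_\alpha=\operatorname{span}_{\OK}\{a_j:\ell(j)\ge\alpha\},
\]
such that every index belongs to a finite closed set. Here $J\subseteq I$ is
\emph{closed} if $z_j\in V_J=\operatorname{span}_K\{a_i:i\in J\}$ for all
$j\in J$. We write
\[
r_i=\mu_ia_i-z_i,\qquad L_\infty=\operatorname{span}_{\OK}\{r_i:i\in I\},\qquad L_\alpha=L_\infty+M_\alpha .
\]
The presentation is \emph{saturated} if
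$L_{\alpha+1}\subseteq L_\infty+\nu L_\alpha$ for all $\alpha$ and all
$\nu\in\OK\setminus\{0\}$.
\end{definition}

We call $i$ a \emph{child} of $j$ if $z_i=a_j$. In that case
$a_j=\mu_ia_i-r_i$. So a presentation is saturated as soon as every $j$ has, on
every level $\alpha<\ell(j)$, children of arbitrarily small weight.

By triangularity on finite closed sets,
\[
\mathcal{B}_\alpha=\{r_i:\ell(i)<\alpha\}\cup\{a_i:\ell(i)\ge\alpha\}
\]
is a $K$-basis of $V$ and an $\OK$-basis of $L_\alpha$. Let $p$ and $q$ be the
norms on $V$ with orthonormal bases $(a_i)$ and $(r_i)$ respectively. Then
$p\le q$. We complete $V$ for $q$.

\begin{lemma}\label{L:layers}
For a saturated presentation, this completion is a couple. The basis
$\mathcal{B}_\alpha$ is orthonormal for $p_\alpha$ and orthogonal for
$p_{\alpha+1}$. The singular values of order $\alpha$ are the terms of
$s^I_\alpha$, together with one term equal to $1$ for each index of a different
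level.
\end{lemma}

\begin{proof}
Let $n_\alpha$ be the norm on $V$ with orthonormal basis $\mathcal{B}_\alpha$.
In $\mathcal{B}_{\alpha+1}$ we may replace $r_i$ by $\mu_ia_i=r_i+z_i$ for
$\ell(i)=\alpha$, and still have an $\OK$-basis of $L_{\alpha+1}$. Hence
$\mathcal{B}_\alpha$ is orthogonal for $n_{\alpha+1}$, with the stated ratios.
In particular $n_{\alpha+1}$ is $n_\alpha$-lower semicontinuous, so
$n_{\alpha+1}\le n_\alpha'$. Saturation gives $n'_\alpha\le1$ on
$L_{\alpha+1}$, which is the reverse inequality. If $\lambda$ is a limit and $J$
is finite and closed, then $n_\alpha=n_\lambda$ on $V_J$ for all large
$\alpha<\lambda$. Thus $p_\alpha=n_\alpha$ on $V$ for every $\alpha$.

The formulas for the derived norms make sense for a seminorm $p$. By density,
they give the same result on $V$ whether computed in $V$ or in its completion.
A vector of the completion with $p(x)=0$ has $p_\alpha(x)=0$ for all $\alpha$.
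Since $p_\alpha=q$ for large $\alpha$, it is zero.
\end{proof}

\subsection{Uniqueness}

The following is a form of Ulm's theorem, and is likewise proved by back and
forth.

\begin{proposition}\label{P:Ulm}
Two saturated presentations of the same weighted set define isometric couples.
\end{proposition}

\begin{proof}
Fix a saturated presentation, an index $i$ of level $\alpha$, and
$z\in M_{\alpha+1}$. We claim that one can replace $z_i$ by $z$ at the price of
changing $a_i$, while keeping the other vectors $a_j,z_j$ and all the modules
$M_\beta$ and $L_\infty$.

By saturation, $z-z_i=\mu_ie-y$ with $e\in\pi M_\alpha$ and $y\in L_\infty$.
Replace $a_i$ by $a_i+e$ and $z_i$ by $z$. Then $r_i$ is replaced by $r_i+y$.
The coefficient $\gamma$ of $a_i$ in $e$ lies in $\pi\OK$, so $1+\gamma$ is a
unit and no $M_\beta$ changes. Write $y=\sum_ky_kr_k$. If $k$ has least level
among the indices with $y_k\ne0$, then $a_k$ occurs in $y$. As
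$y\in M_\alpha$, all these indices have level at least $\alpha$. The
coefficient of $a_i$ in $y$ is therefore $y_i\mu_i$. It is also $\mu_i\gamma$.
So $y_i=\gamma$, and $L_\infty$ does not change. A finite closed set that
contains $i$ and the supports of $e$ and $z$ remains closed. This proves the
claim.

Now take two saturated presentations, in $V$ and $V'$. Say that they
\emph{agree} on a finite set $J$ if $J$ is closed for both and the linear map
$a_j\mapsto a'_j$ sends $z_j$ to $z_j'$ for $j\in J$. Suppose that they agree on
$J$. Let $J_1\supseteq J$ be finite and closed for the first presentation. Go
through the indices $i\in J_1\setminus J$ in decreasing order of level, and use
the claim to make $z'_i$ equal to the current image of $z_i$. Since $z_i$
involves only indices in $J_1$ of higher level, later changes do not disturb
this equality. The presentations then agree on $J_1$, and nothing has changed
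on $J$.

We alternate the two sides, choosing the finite sets so that their spans
exhaust $V$ and $V'$. In the limit we obtain a linear bijection $V\to V'$. It is
isometric for both norms, since at every stage it matches the orthonormal bases
$(a_j)_{j\in J}$ and $(r_j)_{j\in J}$ of $V_J$ with those of $V'_J$.
\end{proof}

\subsection{Weighted bushes}\label{SS:bush}

A weighted set $I$ is \emph{$\rho$-admissible} if all its levels are at most
$\rho$ and $\inf s^I_\alpha=0$ for all $\alpha<\rho$. A subset $H\subseteq I$ is
\emph{large} if it is itself $\rho$-admissible. For every $n\ge1$, one can
partition $I$ into $n$ large sets.

Fix an enumeration of $I$ and a large set $H$. For $j\in I$, $\alpha<\ell(j)$
and $n<\omega$, choose distinct indices $c(j,\alpha,n)\in H$ that have level
$\alpha$, have weight of absolute value less than $2^{-n}$, and come after $j$
in the enumeration. Put $z_i=a_j$ if $i=c(j,\alpha,n)$. Put $z_i=0$ for all
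other $i$, which we call \emph{roots}. Each index has finitely many ancestors,
so this is a saturated presentation. Its forest is a bushland in the sense of
\cite{L-ranges}, and its relations are those of a simply presented module
\cite{CH}. By Proposition~\ref{P:Ulm}, the resulting couple $X(I)$ does not
depend on the choices.

\begin{proposition}\label{P:perturb}
Let $I,I'$ be $\rho$-admissible, with $\delta(s_\alpha^I,s_\alpha^{I'})<C$ for
all $\alpha\le\rho$. Then $d(X(I),X(I'))\le C^4$. If the valuation is dense,
then $d(X(I),X(I'))\le C$.
\end{proposition}

\begin{proof}
We may assume that $I$ and $I'$ have the same indices and levels, and that
$C^{-1}<|\mu_i/\mu'_i|<C$ for all $i$. They then have the same large sets.

Suppose first that the weights coincide on a large set $H$. Use the same forest
for $I$ and $I'$, with all children in $H$. Only the relations $r_i=\mu_ia_i$ at
the roots are rescaled, so the identity map shows that the distance is at most
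$C^2$. The trees of the forest span summands that are orthogonal for both norms.
If the valuation is dense, multiply the summand with root $i$ by a scalar of
absolute value close to $|\mu_i'/\mu_i|^{1/2}$. This shows that the distance is
at most $C$.

In general, partition $I$ into large sets $H_1,\dots,H_n$. Pass from $\mu$ to
$\mu'$ in $n$ steps, leaving the weights on $H_k$ fixed at step $k$. With $n=2$
we get the bound $C^4$. If the valuation is dense, each step can be made to
change the weights by factors less than $C^{1/(n-1)}$. We get the bound
$C^{n/(n-1)}$, and let $n\to\infty$.
\end{proof}

\section{The normal form}\label{S:normal}

This section is devoted to the following theorem.

\begin{theorem}\label{T:normal}
Let $X$ be a contractive couple of length $\rho$, and let $c>1$. There are a
trivial couple $Z$ and a saturated presentation, with levels at most $\rho$,
whose couple $Y$ satisfies $d(X\oplus Z,Y)\le c$.
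\end{theorem}

All couples in this section are contractive. We write $B_\alpha$ and $B_\infty$
for the \emph{open} unit balls of $p_\alpha$ and $q$. By Lemma~\ref{L:length},
the quotient map by a finite-dimensional subspace sends each of these onto the
corresponding ball. For $\nu\in\OK\setminus\{0\}$, the open unit ball of
$p_\alpha^{[1/|\nu|]}$ is $B_\infty+\nu B_\alpha$. Hence
\begin{equation}\label{E:dense}
B_{\alpha+1}\subseteq B_\infty+\nu B_\alpha .
\end{equation}
Errors will be measured by a scalar $\varpi\in\OK\setminus\{0\}$, called the
\emph{defect}. The corresponding \emph{cost} is $1/|\varpi|$.

\subsection{Blocks}

A \emph{block} of level $\alpha$ and defect $\varpi$ is a finite biorthogonal
system $(b_i,\phi_i)$, with weights $\mu_i\in\OK\setminus\{0\}$, such that
\[
b_i\in B_\alpha,\qquad \mu_ib_i\in B_\infty,\qquad \varpi\phi_i(B_\alpha)\subseteq\OK,\qquad \varpi\phi_i(B_\infty)\subseteq\mu_i\OK .
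\]
It is \emph{grounded} if also $\varpi\phi_i(v)\in\OK$ for every $v\in B_0$ in
the span of the block. A block of level $0$ is grounded.

\begin{lemma}\label{L:block}
Let $X$ have length $\rho$, and let $c>1$.
\begin{enumerate}
\item If $q(x)<c\,p_{\alpha+1}(x)$, then $x$ lies in the span of a block of
level $\alpha$ and cost less than $c$.
\item If $\alpha<\rho$, there are blocks of level $\alpha$ and cost less than
$c$ that consist of one vector, with arbitrarily small weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{L:local} to $(E,p_\alpha,q)$, and let $c_1<c$ be the
largest norm of the rank one projections. Choose $b_i\in Kx_i$ and
$\mu_i\in\OK$ as follows. If the valuation is discrete, make $p_\alpha(b_i)$ and
$q(\mu_ib_i)$ equal to the largest element of $|K|$ below $1$. If it is dense,
make them slightly less than $1$. Normalize the functionals by
$\phi_i(b_i)=1$. We have
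\[
|\phi_i(v)|\,p_\alpha(b_i)\le c_1p_\alpha(v),\qquad|\phi_i(v)|\,q(b_i)\le c_1q(v).
\]
So this is a block, of cost $c_1$ in the discrete case and of cost slightly more
than $c_1$ in the dense case.

(2) By Lemma~\ref{L:length}, there is $v$ with $p_\alpha(v)/p_{\alpha+1}(v)$ as
small as we like. Take $x_n\to v$ for $p_\alpha$ with
$\limsup_n q(x_n)\le p_{\alpha+1}(v)$. By lower semicontinuity, $q(x_n)$ and
$p_{\alpha+1}(x_n)$ both tend to $p_{\alpha+1}(v)$. So (1) applies to vectors
$x$ with $p_\alpha(x)/q(x)$ arbitrarily small. If all weights of the resulting
block have absolute value at least $\varepsilon$, then $q\le c/\varepsilon$ on
$Kx\cap B_\alpha$. This fails once the ratio is small enough. Keep one vector
whose weight has absolute value less than $\varepsilon$.
\end{proof}

A block can be grounded by adding a trivial summand.

\begin{lemma}\label{L:ground}
Let $(b_i,\phi_i)$ be a block of level $\alpha$ in $X$ with span $P$, and let
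$Z=(P,p_\alpha,p_\alpha)$. The vectors $(b_i,b_i)$, with the functionals
$(v,v')\mapsto\phi_i(v)$, form a grounded block in $X\oplus Z$ with the same
level, weights and defect. For $x\in P$, the image of $(x,0)$ in the quotient by
the span of this block has $\beta$-th derived norm $p_{\min\{\alpha,\beta\}}(x)$.
\end{lemma}

\begin{proof}
The conditions on a block are clear. If $v\in P$ and $(v,v)\in B_0$, then
$p_\alpha(v)<1$, so the block is grounded. The quotient norm in question is
$\inf_{v\in P}\max\{p_\beta(x-v),p_\alpha(v)\}$. By the ultrametric inequality
it is at least $p_{\min\{\alpha,\beta\}}(x)$. This value is attained at $v=0$ or
at $v=x$.
\end{proof}

\subsection{Frames}

A \emph{frame} in $X$ of defect $\varpi$ is a presentation of a finite weighted
set in a subspace $S\subseteq E$ such that $a_i\in B_{\ell(i)}$ and
$r_i\in B_\infty$ for all $i$, and
\begin{equation}\label{E:frame}
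\varpi\big(S\cap(B_\infty+\nu B_\beta)\big)\subseteq L_{\beta+1}+\nu L_\beta\qquad(\beta<\omega_1,\ \nu\in\OK\setminus\{0\}).
\end{equation}
Note that $L_\beta\subseteq B_\beta$ and $L_\infty\subseteq B_\infty$. A frame in
$X$ is also a frame in any $X\oplus Z$. To \emph{extend} a frame means to add
indices without changing the old data.

\begin{lemma}\label{L:extend}
Consider a frame of defect $\varpi$ on $S$, and a grounded block
$(\bar b_i,\phi_i)$ in $X/S$ with level $\alpha$, weights $\mu_i$ and defect
$\varpi'$. Let $S'$ be the preimage of the span of the block. Then the frame
extends, by indices of level $\alpha$ and weights $\mu_i$, to a frame of defect
$\varpi\varpi'$ on $S'$.

If the block has one vector, and this vector has a lift $b\in B_\alpha$ with
$\mu b-a_j\in B_\infty$, where $\mu$ is its weight and $\ell(j)>\alpha$, then the
new index can be made a child of $j$.
\end{lemma}

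\begin{proof}
Lift $\bar b_i$ to $b_i\in B_\alpha$. Write $\mu_ib_i=y_i+w_i$ with
$y_i\in B_\infty$ and $w_i\in S$. By \eqref{E:frame},
\[
\varpi w_i=z_i+h_i+\mu_ie_i\qquad\text{with } z_i\in M_{\alpha+1},\ h_i\in L_\infty,\ e_i\in L_\alpha .
\]
Put $a_i=\varpi b_i-e_i\in B_\alpha$. Then
$r_i=\mu_ia_i-z_i=\varpi y_i+h_i\in B_\infty$. For the last assertion, take
instead $a_i=b_i=b$, $z_i=a_j$ and $y_i=r_i$. In both cases we get a
presentation in $S'$, whose modules $L'_\beta$ satisfy
$\varpi b_i\in L'_\alpha$ and $\varpi y_i\in L'_\infty$.

Let $x\in S'\cap(B_\infty+\nu B_\beta)$, and write its image in $X/S$ as
$\sum_i\gamma_i\bar b_i$. There are three cases.
\begin{itemize}
\item If $\beta<\alpha$, then $\varpi'\gamma_i\in\OK$, because the block is
grounded. Let $N$ be the $\OK$-span of the $b_i$.
\item If $\beta=\alpha$, then $\varpi'\gamma_i\in\mu_i\OK+\nu\OK$. Let $N$ be the
$\OK$-span of the $y_i$ and the $\nu b_i$.
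\item If $\beta>\alpha$, then
$x\in B_{\alpha+1}\subseteq B_\infty+\mu_iB_\alpha$, so
$\varpi'\gamma_i\in\mu_i\OK$. Let $N$ be the $\OK$-span of the $y_i$.
\end{itemize}
In each case there is $x'\in N$ with $\varpi'x-x'\in S$. Moreover
$N\subseteq B_\infty+\nu B_\beta$, by \eqref{E:dense} in the first case, and
$\varpi N\subseteq L'_{\beta+1}+\nu L'_\beta$. Applying \eqref{E:frame} to
$\varpi'x-x'$, we conclude that $\varpi\varpi'x\in L'_{\beta+1}+\nu L'_\beta$.
\end{proof}

\subsection{Exhaustion}

\begin{lemma}\label{L:tasks}
Let $X$ have length $\rho$, let $c>1$, and consider a frame on $S$ with levels at
most $\rho$. After adding a finite-dimensional trivial summand to $X$, one can
extend the frame, keeping the levels at most $\rho$ and multiplying the cost by
less than $c$, so as to achieve either of the following:
\begin{enumerate}
\item a given vector $x$ lies in the span of the frame;
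\item a given index $j$ has a child of a given level $\alpha<\ell(j)$, whose
weight has absolute value less than a given $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x\notin S$. Let $g(\beta)$ be the logarithm of the $\beta$-th
derived norm of the image of $x$ in $X/S$. The function $g$ is nondecreasing,
continuous at limits, and constant from $\rho+1$ on. Hence
\[
g(\rho+1)-g(0)=\sum_{\beta\le\rho}\big(g(\beta+1)-g(\beta)\big).
\]
Finitely many terms account for all but less than $\log c$ of this sum. So we can
choose $0=\alpha_0<\dots<\alpha_m<\alpha_{m+1}=\rho+1$ and numbers $c_k$ with
\[
\log c_k>g(\alpha_{k+1})-g(\alpha_k+1)\quad(0\le k\le m),\qquad \prod_kc_k<c .
\]

We make one extension for each $k=m,m-1,\dots,0$. At the start of step $k$, let
$W$ be the quotient of the current couple by the span of the current frame, and
let $\bar x$ be the image of $x$ in $W$. We maintain that
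\[
\log p_\beta(\bar x)=g(\min\{\beta,\alpha_{k+1}\})\qquad\text{for all }\beta .
\]
This holds for $k=m$, and it implies $q(\bar x)<c_k\,p_{\alpha_k+1}(\bar x)$. By
Lemma~\ref{L:block}(1), $\bar x$ lies in the span of a block in $W$ of level
$\alpha_k$ and cost less than $c_k$. If $k>0$, add the trivial summand of
Lemma~\ref{L:ground}, and extend the frame along the grounded block by
Lemma~\ref{L:extend}. The last assertion of Lemma~\ref{L:ground} gives the
displayed formula for $k-1$. If $k=0$, the block is already grounded. We apply
Lemma~\ref{L:extend} to it directly, and the new span contains $x$.

(2) Apply Lemma~\ref{L:Dini} to the norms $p_\alpha^{[t]}$ on $S$. It gives
$\kappa\in\OK$ with $|\kappa|>c^{-1/2}$ such that
\[
\kappa\big(S\cap(B_\infty+\mu B_\alpha)\big)\subseteq B_{\alpha+1}
\]
for all sufficiently small $\mu\neq0$; in the discrete case one takes $\kappa=1$.
By Lemma~\ref{L:block}(2), $X/S$ has a block $(\bar b_0,\phi)$ of level $\alpha$
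and cost less than $c^{1/2}$ whose weight $\mu$ is this small and satisfies
$|\mu|<\varepsilon$. We also regard $\phi$ as a functional on $X$.

Lift $\bar b_0$ to $b_0\in B_\alpha$, and write $\mu b_0=y+w$ with
$y\in B_\infty$ and $w\in S$. Then $a_j-\kappa w\in B_{\alpha+1}$. By
\eqref{E:dense}, we can write $a_j-\kappa w=\mu e-y'$ with $y'\in B_\infty$ and
$p_\alpha(e)$ as small as we like. Arrange that $e\in B_\alpha$ and
$|\phi(e)|<|\kappa|$. The vector $b=\kappa b_0+e\in B_\alpha$ satisfies
\[
\mu b-a_j=\kappa y+y'\in B_\infty,\qquad|\phi(b)|=|\kappa| .
\]
So its image $\bar b$, with the functional $\phi/\phi(b)$, is a block in $X/S$ of
level $\alpha$, weight $\mu$ and cost less than $c$. Ground it by
Lemma~\ref{L:ground}. The lift $(b,\bar b)\in X\oplus Z$ satisfies the hypothesis
of the last assertion of Lemma~\ref{L:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:normal}]
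Start with the empty frame, of defect $1$. Apply Lemma~\ref{L:tasks} repeatedly,
with constants whose product is at most $c$. By bookkeeping, we perform task (1)
for each term of a dense sequence in $X$, and for a basis of each trivial summand
that is added. We perform task (2) for each index $j$ that appears, each
$\alpha<\ell(j)$, and each $\varepsilon=2^{-n}$.

Let $Z$ be the $c_0$-sum of the trivial summands. The union of the frames is a
saturated presentation in a dense subspace $V$ of $X\oplus Z$. Let $\hat p$ and
$\hat q$ be its two norms. We have $L_0\subseteq B_0$, and \eqref{E:frame} with
$\beta=0$ and $\nu=1$ shows that $\hat p\le c$ on $V\cap B_0$. With
$\theta=\sup\{|\gamma|:\gamma\in K,\ |\gamma|<1\}$, it follows that
$p\le\theta\hat p\le cp$ on $V$. Taking $\beta=\rho+1$ gives in the same way
$q\le\theta\hat q\le cq$. So the identity of $V$ extends to the required
isomorphism.
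\end{proof}

\section{Realization and classification}\label{S:realization}

It remains to remove the trivial summands, both from the comparison of two
couples and from the models.

\subsection{Cancellation}

\begin{lemma}\label{L:cancel}
Suppose that $p\le\eta q$ in $X$ and in $X'$, and that $Z,Z'$ are trivial. If
$d(X\oplus Z,X'\oplus Z')<1/\eta$, then
$d(X,X')\le d(X\oplus Z,X'\oplus Z')$.
\end{lemma}

\begin{proof}
Let $u$ be an isomorphism of the sums, with inverse $v$ and
$C=\|u\|\|v\|<1/\eta$. In matrix notation $v_{11}u_{11}=1-w$ on $X$, where
$w=v_{12}u_{21}$ factors through $Z'$. Since $Z'$ is trivial,
$q(wx)\le Cp(x)$. Hence $\|w\|\le C\eta<1$, and $1-w$ is a surjective isometry for
both norms. The same holds for $u_{11}v_{11}$. So $u_{11}$ is an isomorphism, and
its inverse $(1-w)^{-1}v_{11}$ has norm at most $\|v\|$.
\end{proof}

\begin{theorem}\label{T:upper}
Let $X,X'$ be couples with $\delta(s_0(X),s_0(X'))<C$ and
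$\delta(s_\alpha(X)^+,s_\alpha(X')^+)<C$ for all $\alpha\ge1$. Then
$d(X,X')\le C^4$. If the valuation is dense, then $d(X,X')\le C$.
\end{theorem}

\begin{proof}
The two couples have the same length $\rho$. Multiplying the first norm of both by
the same power of $|\pi|$ affects neither the hypothesis nor the conclusion. So we
may assume that $p\le\eta q$ in both, where $\eta C^4<1$.

Fix $c>1$ and apply Theorem~\ref{T:normal} to $X$. On each level at most $\rho$,
add to the presentation infinitely many indices with $\mu_i=1$ and $z_i=0$. This
preserves saturation and adds a trivial summand $c_0$, which we also add to $Z$.
Let $I$ be the resulting weighted set. By Lemma~\ref{L:layers} and
\eqref{E:lower},
\[
\delta\big(s^I_\alpha,s_\alpha(X)^+\big)\le c\qquad(\alpha\le\rho).
\]
So $I$ is $\rho$-admissible, and $d(X\oplus Z,X(I))\le c$ by
Proposition~\ref{P:Ulm}. Obtain $Z'$ and $I'$ from $X'$ in the same way. Then
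$\delta(s_\alpha^I,s_\alpha^{I'})<c^2C$ for $\alpha\le\rho$. By
Proposition~\ref{P:perturb}, $d(X\oplus Z,X'\oplus Z')$ is at most $c^{10}C^4$, and
at most $c^4C$ if the valuation is dense. For $c$ close to $1$,
Lemma~\ref{L:cancel} applies. Let $c\to1$.
\end{proof}

\subsection{Models}

\begin{proposition}\label{P:model}
Let $I$ be $\rho$-admissible, with $\rho\ge1$. There is a couple with $s_0=s^I_0$
and $s_\alpha=(s_\alpha^I)^+$ for all $\alpha\ge1$.
\end{proposition}

\begin{proof}
Take the forest presentation of Section~\ref{SS:bush}. For $\ell(j)>0$, let
$j^*=c(j,0,0)$, a child of $j$ of level $0$. Let $Z$ be the closed span of the
vectors $r_{j^*}$ in $X(I)$. Since $a_j=\mu_{j^*}a_{j^*}-r_{j^*}$, the sets
\[
\{a_i:\ell(i)=0\}\cup\{r_{j^*}:\ell(j)>0\},\qquad\{\mu_ia_i:\ell(i)=0\}\cup\{r_{j^*}:\ell(j)>0\}
\]
are $\OK$-bases of $L_0$ and $L_1$. Hence $Z$ is trivial. The coordinate projection
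$Q$ onto $Z$ for the first basis satisfies $q(Qv)\le p(v)$, so $X(I)$ is
isometrically $\ker Q\oplus Z$. The derived norms of $X(I)/Z$ are therefore the
quotient norms.

In every layer, the vectors $r_{j^*}$ belong to a diagonalizing basis and have
ratio $1$. For $\alpha=0$ this is the basis just displayed, and for $\alpha\ge1$ it
is $\mathcal{B}_\alpha$. Passing to $X(I)/Z$ deletes these vectors. Infinitely many
indices of level $0$ are not of the form $j^*$, so Lemma~\ref{L:layers} gives the
stated singular values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Parts (1) and (2) follow from \eqref{E:lower} and Theorem~\ref{T:upper}, applied to
$X_T$ and $X_{T'}$.

For (3), take a weighted set $I$ with levels below $\rho$, with powers of $\pi$ as
weights, and with $s_\alpha^I=t_\alpha$. The couple of Proposition~\ref{P:model} has
an infinite orthonormal basis for each of its norms. Its inclusion into its
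$p$-completion is thus the required operator on $c_0$.

Conversely, let $T$ be injective with dense non-closed range. We may assume that
$\|T\|\le1$. The couple $X_T$ has length $\rho\ge1$. For $\alpha<\rho$, round the
terms of $s_\alpha(T)$ up to powers of $|\pi|$ to get $t_\alpha$. The family
$s_\rho(T)$ is bounded away from $0$, and all singular values of higher order are
$1$. By Theorem~\ref{T:upper}, $T$ is equivalent to the model for
$(t_\alpha)_{\alpha<\rho}$.
\end{proof}

\section{Complexity}\label{S:complexity}

In this section $K$ is Polish, and we prove the four parts of
Theorem~\ref{T:complexity}. We use the terminology of \cite{Kechris,L-ranges}. A
\emph{Banach} or \emph{Fr\'echet subspace} is the range of an injective operator from
a separable Banach or Fr\'echet space. A map between quotients is
\emph{Borel-definable} if it has a Borel lift.

\subsection{Complexity classes}

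Let $H$ be a Polishable subgroup of an abelian Polish group $G$. Its Solecki
subgroups $G_\alpha$ can be described as follows \cite{Solecki,FS,L-class}. First,
$G_0$ is the closure of $H$. Next, $G_{\alpha+1}$ is the completion of $H$ for the
group topology whose basic zero neighborhoods are the $G_\alpha$-closures, within
$H$, of the zero neighborhoods of $H$. At limits one takes the projective limit. By
\cite{L-ranges}, if $H$ is a non-closed Banach subspace of a Banach space, then the
least $\gamma$ with $G_\gamma=H$ is a successor, and $H$ has complexity class
$\boldsymbol{\Pi}^0_{1+\gamma+1}$.

\begin{proof}[Proof of Theorem~\ref{T:complexity}(1)]
We may assume that $T$ is injective, and identify $H$ with $E$. The closure in $E$ of
the unit ball of $q$ for the norm $p_\alpha$ lies between the open and the closed unit
ball of $p_{\alpha+1}$. For a limit $\lambda$, its closure for the family
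$(p_\alpha)_{\alpha<\lambda}$ therefore lies between the two unit balls of
$p_\lambda$. By induction, $G_n=E_n$ for finite $n$, and $G_{\alpha+1}=E_\alpha$ for
infinite $\alpha$. So $\gamma=\rho$ if $\rho$ is finite, and $\gamma=\rho+1$ otherwise.
In both cases $1+\gamma+1=\rho+2$.
\end{proof}

\subsection{Phantom Banach spaces}

By \cite[Section 6]{L-heart}, the quotients of separable Banach spaces by Banach
subspaces, with the Borel-definable linear maps, form the left heart of the category of
separable Banach spaces over $K$. We need only the following part of this result. The
kernel of a Borel-definable linear map from a separable Banach space to such a quotient
is a Banach subspace.

\begin{proof}[Proof of Theorem~\ref{T:complexity}(2)]
Put $N=TE$ and $N'=T'E'$, with their own Banach topologies. By
Theorem~\ref{T:main}, the stated conditions say that the inclusions
$N\oplus c_0\to F\oplus c_0$ and $N'\oplus c_0\to F'\oplus c_0$ are equivalent. Such an
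equivalence induces an isomorphism $F/N\to F'/N'$ with a continuous lift.

Conversely, let $f:F/N\to F'/N'$ be a Borel-definable linear isomorphism. The space
$\{(x,y)\in F\oplus F':f(x+N)=y+N'\}$ is a Banach subspace. It projects onto $F$, and
the kernel of this projection is complemented. Hence $f$ has a bounded linear lift $u$.
Define $\Theta:F\oplus N'\to F'$ by $\Theta(x,y)=ux+y$. Since $f$ is bijective, $\Theta$
is onto and $\Theta^{-1}(N')=N\oplus N'$. Let $Q$ be a projection onto $\ker\Theta$.
Then
\[
(\Theta,Q):F\oplus N'\to F'\oplus\ker\Theta
\]
is an isomorphism that carries $N\oplus N'$ onto $N'\oplus\ker\Theta$. Adding $c_0$ to
both sides gives the required equivalence.
\end{proof}

\subsection{Banach subspaces}

We code operators on $c_0$ by their matrices.

\begin{proof}[Proof of Theorem~\ref{T:complexity}(3)]
The derived seminorms depend in a Borel way on the operator. So the set $\mathcal{R}$ of
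injective operators with dense range and length $\rho$ is Borel.

Let $\mathcal{M}$ be the compact space of functions
$m:\rho\times\omega\to\omega\cup\{\infty\}$ with $m(\alpha,0)=\infty$ for $\alpha>0$. Such
a function codes the families $t_\alpha$ in which $|\pi|^n$ occurs $m(\alpha,n)$ times.
Write $m\approx m'$ if $\sup_\alpha\delta(t_\alpha,t'_\alpha)<\infty$. For fixed $C$, the
inequalities of Lemma~\ref{L:match} are closed conditions, so $\approx$ is $K_\sigma$. The
set $\mathcal{M}_0$ on which all the $t_\alpha$ have infimum $0$ is Borel and invariant.
If we always choose the least available index in Section~\ref{SS:bush}, the models form a
Borel family $(T_m)_{m\in\mathcal{M}_0}$.

The set $A=\{(T,m)\in\mathcal{R}\times\mathcal{M}_0:T\text{ is equivalent to }T_m\}$ is
analytic. By Theorem~\ref{T:main}, each section $A_T$ is a single $\approx$-class. Thus
$(T,m)\notin A$ if and only if some $m'\not\approx m$ satisfies $(T,m')\in A$, and so $A$
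is Borel. Its sections are $K_\sigma$. By the Arsenin--Kunugui theorem
\cite[Theorem 18.18]{Kechris}, it has a Borel uniformization. This reduces equivalence on
$\mathcal{R}$ to $\approx$.

For the other direction, the relation $\sup_n|x_n-y_n|<\infty$ on $\prod_n\{0,\dots,n\}$ is
a universal $K_\sigma$ equivalence relation \cite{Rosendal}. Send $x$ to the model with
$t_0=(|\pi|^{n^3+x_n})_n$ and with fixed $t_\alpha$ for $\alpha>0$. A matching of two such
families with bounded ratios is eventually the identity, so this map is a reduction.
\end{proof}

\subsection{Fr\'echet subspaces}

We use the trees of Louveau and Rosendal, as is done for real Banach spaces in
\cite{FLR}. Our Fr\'echet spaces are K\"othe sequence spaces, coded by their weights.

\begin{proof}[Proof of Theorem~\ref{T:complexity}(4)]
Let $\mathsf{E}$ be an analytic equivalence relation on $2^\omega$. By
\cite[Theorem 2.4]{LR}, there is a tree $\mathcal{S}$ on $2\times2\times\omega$ with the
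following properties:
\begin{itemize}
\item $x\mathrel{\mathsf{E}}y$ if and only if $(x,y,\beta)$ is a branch of $\mathcal{S}$ for
some $\beta\in\omega^\omega$;
\item if $(u,u',\sigma)$ and $(u',u'',\tau)$ are in $\mathcal{S}$, then so is
$(u,u'',\sigma+\tau)$.
\end{itemize}
Assign distinct factorials $N_u$ to the finite binary sequences $u$. Let $J_x$ be the set of
pairs $j=(u,\sigma)$ with $(u,x{\restriction}|u|,\sigma)\in\mathcal{S}$. For $k<\omega$, put
\[
w_j(k)=N_u\cdot\#\{m:1\le m\le|u|,\ m+\sigma(0)+\dots+\sigma(m-1)\le k\}\le kN_u .
\]
Let $F_x$ be the space of $\xi\in c_0(J_x)$ such that $|\xi_j|2^{w_j(k)}\to0$ for every $k$,
with the norms $\max_j|\xi_j|2^{w_j(k)}$. It is a dense $\boldsymbol{\Pi}^0_3$ Fr\'echet
subspace of $c_0(J_x)$. The set $J_x$ is infinite, and we identify it with $\omega$ in a
Borel way.

Suppose that $(x,y,\beta)$ is a branch. Then
$j=(u,\sigma)\mapsto j'=(u,\sigma+\beta{\restriction}|u|)$ is an injection $J_x\to J_y$, and
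\[
w_{j'}(k)\le w_j(k)\le w_{j'}\big(k+\beta(0)+\dots+\beta(k)\big).
\]
By symmetry of $\mathsf{E}$ there is a similar injection $J_y\to J_x$. The Cantor--Bernstein
bijection built from these two induces an isometry $c_0(J_x)\to c_0(J_y)$ that carries $F_x$
onto $F_y$.

Conversely, an equivalence of the subspaces restricts, by the closed graph theorem, to an
isomorphism $U:F_x\to F_y$. Take a branch $(x,x,\beta)$ and put
$j_n=(x{\restriction}n,\beta{\restriction}n)\in J_x$. In terms of matrix entries,
$\sum_i(U^{-1})_{j_n i}U_{i j_n}=1$. So some $i_n=(u_n,\sigma_n)\in J_y$ satisfies
$|(U^{-1})_{j_ni_n}U_{i_nj_n}|\ge1$. Put
\[
f_n=w_{j_n},\qquad g_n=w_{i_n}+\log_2|U_{i_nj_n}| .
\]
By continuity of $U$ and $U^{-1}$, for each $k$ there is $k^*$ such that, as $n\to\infty$,
\[
g_n(k)\le f_n(k^*)+O(1),\qquad f_n(k)\le g_n(k^*)+O(1).
\]
Given $k$, choose $k'$ with $f_n(k')\ge f_n(k^*)+N_{x\restriction n}$ for all large $n$, and
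put $l=(k')^*$. Then
\begin{equation}\label{E:jump}
lN_{u_n}\ge g_n(l)-g_n(k)\ge N_{x\restriction n}-O(1).
\end{equation}
The right side tends to infinity, so $w_{i_n}$ has a jump in $(k,l]$ for all large $n$.
Iterating, we see that $|u_n|\to\infty$ and that each coordinate of $\sigma_n$ is bounded as
$n$ varies. Taking $k=0^*$, we also get for large $n$
\[
N_{u_n}\le g_n(l)-g_n(k)\le f_n(l^*)-f_n(0)+O(1)\le l^*N_{x\restriction n}+O(1).
\]
Together with \eqref{E:jump}, this bounds $N_{u_n}/N_{x\restriction n}$ away from $0$ and
$\infty$. Since these are factorials tending to infinity, $u_n=x{\restriction}n$ for large
$n$. Thus $(x{\restriction}n,y{\restriction}n,\sigma_n)\in\mathcal{S}$ for large $n$. A
pointwise convergent subsequence of $(\sigma_n)$ yields a branch, and therefore
$x\mathrel{\mathsf{E}}y$.
\end{proof}

\end{document}
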